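\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XF}{(X,\mathcal{F})}
\newcommand{\Xd}{X_{0,\mathrm{d}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[The quasi-isometry dichotomy for generic leaves]{A short proof of the quasi-isometry dichotomy for generic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Alvarez L\'opez and Candel proved a dichotomy for transitive compact Polish foliated spaces: unless every coarse quasi-isometry class of leaves is meager, the dense leaves without holonomy are coarsely quasi-isometric with common constants. We give a short self-contained proof. Quasi-isometries between leaves are treated as sets of pairs of points of the ambient compact space, and their limits are taken in that space. The same argument gives the two companion theorems, on the Borel character of the quasi-isometry relation and on coarse quasi-symmetry.
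\end{abstract}

\maketitle

\section{Introduction}\label{s: intro}

Each leaf of a compact foliated space has a well defined large scale geometry, and the recurrence of the leaf imposes restrictions on it. This interaction was studied by Cass~\cite{Cass} and Hurder~\cite{Hurder}. The topology of a typical leaf was described by Ghys~\cite{Ghys} in the sense of measure, and by Cantwell and Conlon~\cite{CantwellConlon} in the sense of category. In their monograph~\cite{AC}, \'Alvarez L\'opez and Candel determined when there is a typical quasi-isometry type of leaves. Our purpose is to give a simpler proof of their result.

Let $\XF$ be a compact Polish foliated space, with a regular foliated atlas $\UU$. No differentiability is assumed. Write $L_x$ for the leaf through $x$. For $y\in L_x$, let $d(x,y)\ge1$ be the least number of plaques in a plaque chain from $x$ to $y$. Replacing the values $d(x,x)=1$ with $0$ gives a metric $d^*$ on every leaf, which is the metric used in~\cite{AC}. Let $X_0$ be the union of the leaves without holonomy, and $\Xd$ the union of the dense ones among them. The foliated space is \emph{transitive} if it has a dense leaf, and \emph{minimal} if every leaf is dense.

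A \emph{$K$-net} in a metric space is a subset that meets every closed ball of radius $K$. A \emph{$(K,\lambda)$-coarse quasi-isometry} between two metric spaces is a $\lambda$-bi-Lipschitz bijection between $K$-nets of those spaces~\cite{Gromov}. A metric space is \emph{coarsely quasi-symmetric} if, for some fixed $K$ and $\lambda$, any point can be sent to any other by a $(K,\lambda)$-coarse quasi-isometry of the space to itself. The prefix ``equi-'' indicates that one choice of $(K,\lambda)$ serves for all the spaces under consideration. Set
\[
E=\{\,(x,y)\in X\times X\mid \text{$L_x$ and $L_y$ are coarsely quasi-isometric}\,\}\;,
\]
and let $E_x=\{\,y\mid(x,y)\in E\,\}$ be the class of $x$. The following are Theorems~1.1--1.3 of~\cite{AC}. The main one is the second.

\begin{thm}\label{t: Borel}
For any compact Polish foliated space, $E\cap(X_0\times X_0)$ is an $F_\sigma$ subset of $X_0\times X_0$, and $E$ has the Baire property in $X\times X$. Likewise, each $E_x\cap X_0$ is an $F_\sigma$ subset of $X_0$, and $E_x$ has the Baire property in $X$.
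\end{thm}

\begin{thm}\label{t: dichotomy}
A transitive compact Polish foliated space satisfies exactly one of the following alternatives:
\begin{enumerate}[{\rm(i)}]
\item The leaves contained in $\Xd$ are mutually equi-coarsely quasi-isometric.
\item The class $E_x$ is meager for every $x\in X$.
\end{enumerate}
In the second case, the leaves in $\Xd$ represent uncountably many coarse quasi-isometry types.
\end{thm}

\begin{thm}\label{t: symmetry}
Let $\XF$ be a compact Polish foliated space.
\begin{enumerate}[{\rm(i)}]
\item If some dense leaf is coarsely quasi-symmetric, then the leaves in $X_0$ are mutually equi-coarsely quasi-isometric. In particular, the first alternative of Theorem~\ref{t: dichotomy} occurs.
\item If $\XF$ is minimal and the first alternative occurs, then the leaves in $X_0$ are equi-coarsely quasi-symmetric.
\end{enumerate}
\end{thm}

The hypothesis of Theorem~\ref{t: symmetry}-(i) needs a comment. No restriction on the quasi-symmetric leaf is printed in \cite[Theorem~1.3]{AC}, whereas the statement proved there \cite[Theorem~9.8]{AC} takes it in $\Xd$. Some restriction is necessary: compact leaves are coarsely quasi-symmetric, and Hector's foliation, as analyzed in \cite[Section~11.10]{AC}, is transitive, has a compact leaf, and has uncountably many growth types in $\Xd$. We only need the leaf to be dense, and it may have holonomy.

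The outline of our proof is that of~\cite{AC}: filter $E$ by the distortion of pointed quasi-isometries, show that the distortion stays bounded under limits in $X_0$, and use Baire category. For marked groups, the second step goes back to Thomas~\cite{Thomas}, and Minasyan, Osin and Witzel~\cite{MOW} have combined it with category arguments. For foliated spaces this step carries the difficulty, because $d$ is not continuous, even on $X_0$.

In~\cite{AC}, that step is done after replacing the leaves with orbits of the holonomy pseudogroup. It uses the theory of recurrent systems of compact generation~\cite{AC2009}, bi-Lipschitz embeddings of balls into nearby orbits, coarse composites of maps defined on different nets, and an Arzel\`a-Ascoli theorem for such maps \cite[Sections~2.3, 2.4, 8.2, 8.3, 9.1 and~10.3]{AC}. The dichotomy is then derived with the Kuratowski-Ulam theorem.

None of these tools is needed here. We view a quasi-isometry between leaves as a subset of the compact space $X\times X$, and define the limit of a sequence of quasi-isometries by taking limits of their points along an ultrafilter. It then suffices to control the distance between two points at a time (Proposition~\ref{p: Reeb}). No map between nearby leaves is constructed. The Kuratowski-Ulam theorem is avoided by keeping one of the two leaves fixed.

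The devices that we use are borrowed. Correspondences come from Gromov-Hausdorff theory \cite[Section~7.3]{BBI}; see~\cite{CDK} for their use with quasi-isometries. Ultralimits of metric spaces were used by van den Dries and Wilkie~\cite{DW}, and ultrapowers were applied to laminations by Gendron~\cite{Gendron}. Proposition~\ref{p: Reeb} plays the role of the Reeb stability of \cite[Section~8.3]{AC}. It is also a coarse relative of a theorem of Lessa~\cite{Lessa}: for smooth Riemannian leaves, a Gromov-Hausdorff limit of leaves covers the limiting leaf and is covered by its holonomy cover. No result from these works is used below.

The paper is organized as follows. Sections~\ref{s: coarse} and~\ref{s: foliated} contain elementary facts about metric spaces and foliated spaces. Limits of leaves are treated in Section~\ref{s: Reeb}, and the three theorems are proved in Section~\ref{s: leaves}.

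\section{Coarse quasi-isometries}\label{s: coarse}

Let $M$ and $M'$ be metric spaces with integer valued metrics, both denoted by $d^*$. As for leaves, put $d=\max\{1,d^*\}$. This function satisfies the triangle inequality and equals $d^*$ off the diagonal. Since $d\ge1$, additive errors can be absorbed into multiplicative ones. All constants $K$, $\lambda$ and $\mu$ are taken $\ge1$.

\begin{defn}
A relation $S\subset M\times M'$ has \emph{distortion} $\lambda$ if
\[
d(a',b')\le\lambda\,d(a,b)\quad\text{and}\quad d(a,b)\le\lambda\,d(a',b')
\]
for all $(a,a'),(b,b')\in S$. If $S$ also projects onto both factors, it is a \emph{$\lambda$-correspondence}. The \emph{penumbra} $\Pen(S,K)$ is the set of pairs $(a,a')$ such that $d(a,u)\le K$ and $d(a',u')\le K$ for some $(u,u')\in S$.
\end{defn}

Clearly, the inverse of a $\lambda$-correspondence is a $\lambda$-correspondence, and its composite with a $\mu$-correspondence is a $\lambda\mu$-correspondence. The next lemma is the usual translation between correspondences and nets.

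\begin{lemma}\label{l: correspondences}
The following properties hold:
\begin{enumerate}[{\rm(i)}]
\item If $S$ has distortion $\lambda$, then $\Pen(S,K)$ has distortion $5K\lambda$.
\item If $S$ is the graph of a $(K,\lambda)$-coarse quasi-isometry of $M$ to $M'$, then $\Pen(S,K)$ is a $5K\lambda$-correspondence. After increasing $K$, it contains any prescribed point of $M\times M'$.
\item If $(x,x')$ belongs to a $\lambda$-correspondence $S$, then some $(\lambda^2,\lambda)$-coarse quasi-isometry of $M$ to $M'$ sends $x$ to $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(a,a')$ and $(b,b')$ are within $K$ of $(u,u'),(v,v')\in S$, respectively, then
\[
d(a',b')\le2K+\lambda\,d(u,v)\le2K+\lambda\,(2K+d(a,b))\le5K\lambda\,d(a,b)\;.
\]
By symmetry, this gives~(i). Property~(ii) follows because the graph has distortion $\lambda$ and its projections are $K$-nets.

For~(iii), take a maximal set $A\subset M$ containing $x$ whose distinct points are at distance $>\lambda$. It is a $\lambda$-net. For each $a\in A$, choose $f(a)$ with $(a,f(a))\in S$, taking $f(x)=x'$. If $a\ne b$ in $A$, then $d(f(a),f(b))\ge d(a,b)/\lambda>1$. Hence $f$ is injective, and it is $\lambda$-bi-Lipschitz for $d^*$. Given $b'\in M'$, take $(b,b')\in S$ and $a\in A$ with $d(a,b)\le\lambda$. Then $d(f(a),b')\le\lambda^2$, so $f(A)$ is a $\lambda^2$-net.
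\end{proof}

\section{Foliated spaces}\label{s: foliated}

\subsection{Plaque chains and holonomy}

We recall the definitions that will be used; see \cite[Chapter~11]{CandelConlon} or \cite[Section~10.1]{AC}. Since $X$ is compact, the regular atlas $\UU$ consists of finitely many charts $\phi_i:U_i\to B_i\times Z_i$, where $B_i$ is a Euclidean open ball and $Z_i$ is locally compact and Polish. The \emph{plaques} of $U_i$ are the fibers of the projection $p_i:U_i\to Z_i$, which is continuous and open. Regularity includes the following properties:
\begin{enumerate}[(a)]
\item $\phi_i$ extends to a foliated chart $\tilde\phi_i$ whose domain contains $\ol{U_i}$;
\item each plaque of $U_i$ meets at most one plaque of $U_j$.
\end{enumerate}
Set $d=\infty$ between points of different leaves. By~(b),
\begin{equation}\label{same plaque}
d(a,b)=1\iff p_j(a)=p_j(b)\qquad(a,b\in U_j)\;,
\end{equation}
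and the equation $h_{ij}p_i=p_j$ defines a homeomorphism $h_{ij}:p_i(U_i\cap U_j)\to p_j(U_i\cap U_j)$.

A finite sequence of indices $w=(i_1,\dots,i_n)$ is called a \emph{word} of length $n$ from $i_1$ to $i_n$. Let $h_w=h_{i_{n-1}i_n}\cdots h_{i_1i_2}$, defined on an open subset of $Z_{i_1}$; it is the identity if $n=1$. We say that $w$ \emph{joins} $a$ to $b$ if there are plaques $P_l$ of $U_{i_l}$, each one meeting the next, with $a\in P_1$ and $b\in P_n$. Equivalently,
\[
a\in U_{i_1}\;,\quad b\in U_{i_n}\;,\quad h_wp_{i_1}(a)=p_{i_n}(b)\;.
\]
Thus $d(a,b)$ is the least length of a word joining $a$ to $b$.

A leaf $L$ is \emph{without holonomy} if the pseudogroup generated by the maps $h_{ij}$ has trivial germ groups on the corresponding orbit. In terms of words, this means the following. If $v$ and $w$ are words from $i$ to $j$, and $h_v$ and $h_w$ are defined and equal at a point of $p_i(L\cap U_i)$, then they are equal on a neighborhood of that point.

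Fix a metric $\rho$ inducing the topology of $X$. By Lebesgue's lemma, there is some $\delta>0$ such that any two points at $\rho$-distance $\le\delta$ lie in a common $U_j$. Call $(a,b)$ a \emph{short step} if $d(a,b)=1$ and $\rho(a,b)\le\delta$.

\begin{lemma}\label{l: steps}
There is an integer $C\ge1$ such that, whenever $d(a,b)=n<\infty$, there are points $a=z^0,z^1,\dots,z^{Cn}=b$ for which every $(z^{l-1},z^l)$ is a short step.
\end{lemma}

\begin{proof}
It suffices to treat $n=1$. By~(a), $B_i\times Z_i$ lies in the compact set $\tilde\phi_i(\ol{U_i})$, where $\tilde\phi_i^{-1}$ is uniformly continuous. So there is some $\varepsilon>0$, common to all charts, such that $\rho(\phi_i^{-1}(s,z),\phi_i^{-1}(t,z))\le\delta$ if $|s-t|\le\varepsilon$. Take $C$ with $\diam B_i\le C\varepsilon$ for all $i$. In a plaque containing $a$ and $b$, divide the straight segment between them into $C$ equal parts.
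\end{proof}

\subsection{Saturated sets}

For $V\subset X$ and an integer $n\ge1$, let $\Pen(V,n)$ be the set of points $x$ with $d(x,u)\le n$ for some $u\in V$. If $V$ is open, then so is $\Pen(V,1)=\bigcup_ip_i^{-1}p_i(V\cap U_i)$. By induction, so are all the sets $\Pen(V,n)$, and also their union, which is the \emph{saturation} of $V$. We include the standard proof of the following fact.

\begin{lemma}[Hector \cite{Hector}, Epstein-Millett-Tischler \cite{EMT}]\label{l: residual}
The set $X_0$ is residual. If $\XF$ is transitive, then so is $\Xd$.
\end{lemma}

\begin{proof}
For words $v$ and $w$ from $i$ to $j$, the set $F$ where $h_v$ and $h_w$ are defined and equal is closed in an open subset of $Z_i$. Hence $N=F\setminus\Int F$ is nowhere dense, and so is $p_l^{-1}h_u(N\cap\dom h_u)$ for each word $u$ from $i$ to $l$. These countably many sets cover all leaves with holonomy. The union of the dense leaves is the intersection of the saturations of the nonempty members of a countable base. These saturations are open, and they are dense if some leaf is dense.
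\end{proof}

\section{A sequential version of local Reeb stability}\label{s: Reeb}

Fix a non-principal ultrafilter on $\N$. A statement holds for \emph{almost all} $k$ if it holds on a member of the ultrafilter, and sequences only need to be defined for almost all $k$. By compactness, every sequence $(a_k)$ in $X$ has a unique \emph{limit} $a=\lim a_k$, meaning that each neighborhood of $a$ contains $a_k$ for almost all $k$. This limit extends the usual one and commutes with continuous maps. A sequence with finitely many values takes one of them for almost all $k$.

\begin{defn}
A sequence $(a_k)$ in $X$ \emph{follows} $(x_k)$ if there is some $r<\infty$ with $d(x_k,a_k)\le r$ for almost all $k$. The sequence $(x_k)$ is \emph{stable} if $\lim x_k\in X_0$, or if it is constant.
\end{defn}

\begin{prop}\label{p: Reeb}
Let $(a_k)$ and $(b_k)$ follow $(x_k)$, and let $a$, $b$ and $x$ be the respective limits. Then:
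\begin{enumerate}[{\rm(i)}]
\item $d(a,b)\le C\,d(a_k,b_k)$ for almost all $k$;
\item the limits of the sequences that follow $(x_k)$ are exactly the points of $L_x$; and
\item if $(x_k)$ is stable, then $d(a_k,b_k)\le d(a,b)$ for almost all $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) There is an integer $n$ with $d(a_k,b_k)=n$ for almost all $k$. Take short steps $a_k=z_k^0,\dots,z_k^{Cn}=b_k$ by Lemma~\ref{l: steps}, and let $z^l=\lim z_k^l$. Since $\rho(z^{l-1},z^l)\le\delta$, some $U_{i_l}$ contains $z^{l-1}$ and $z^l$. For almost all $k$, it also contains $z_k^{l-1}$ and $z_k^l$, and then $p_{i_l}(z_k^{l-1})=p_{i_l}(z_k^l)$ by~\eqref{same plaque}. In the limit, $p_{i_l}(z^{l-1})=p_{i_l}(z^l)$. Thus the word $(i_1,\dots,i_{Cn})$ joins $a$ to $b$, giving~(i). Note that the same word joins $a_k$ to $b_k$ for almost all $k$.

(ii) Applying~(i) to $(x_k)$ and $(a_k)$ gives $a\in L_x$. Conversely, $x$ is one of the limits in question, so it is enough to show that any point $c=\phi_i^{-1}(t,p_i(a))$ in a plaque through $a$ is another one. The points $c_k=\phi_i^{-1}(t,p_i(a_k))$ are defined for almost all $k$, and satisfy $d(a_k,c_k)=1$ and $\lim c_k=c$.

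(iii) Let $v$ be a word of length $d(a,b)$ joining $a$ to $b$, say from $i$ to $j$. Then $a_k\in U_i$ and $b_k\in U_j$ for almost all $k$. By the proof of~(i), the word $w=(i,i_1,\dots,i_{Cn},j)$ joins $a$ to $b$, and it joins $a_k$ to $b_k$ for almost all $k$. In particular, $h_v$ and $h_w$ are defined and equal at $p_i(a)$.

They are also defined and equal at $p_i(a_k)$ for almost all $k$. If $x\in X_0$, this holds because $a\in L_x$ and $L_x$ has no holonomy. If $(x_k)$ is constant, then~(b) shows that only finitely many plaques come within a given distance of $x$, so $p_i(a_k)=p_i(a)$ for almost all $k$. In both cases,
\[
h_vp_i(a_k)=h_wp_i(a_k)=p_j(b_k)
\]
for almost all $k$. For these $k$, the word $v$ joins $a_k$ to $b_k$.
\end{proof}

\section{Coarsely quasi-isometric leaves}\label{s: leaves}

Let $Y(\lambda)$ be the set of pairs $(x,y)\in X\times X$ that belong to some $\lambda$-correspondence between $L_x$ and $L_y$, and let $Y_x(\lambda)=\{\,y\mid(x,y)\in Y(\lambda)\,\}$. By Lemma~\ref{l: correspondences},
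\begin{equation}\label{E}
E=\bigcup_{\lambda=1}^\infty Y(\lambda)\;.
\end{equation}
If $y,z\in Y_x(\lambda)$, then $(y,z)\in Y(\lambda^2)$ by composition. So Lemma~\ref{l: correspondences}-(iii) gives
\begin{equation}\label{uniform}
y,z\in Y_x(\lambda)\ \Longrightarrow\
\begin{gathered}
\text{some $(\lambda^4,\lambda^2)$-coarse quasi-isometry}\\
\text{of $L_y$ to $L_z$ sends $y$ to $z$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{l: closure}
For all $\lambda$ and all $x\in X$,
\[
\ol{Y(\lambda)}\cap(X_0\times X_0)\subset Y(C\lambda)\;,\qquad
\ol{Y_x(\lambda)}\cap X_0\subset Y_x(C\lambda)\;.
\]
\end{lemma}

\begin{proof}
Let $(x_k)$ and $(y_k)$ be stable sequences with limits $x$ and $y$, such that $(x_k,y_k)\in Y(\lambda)$. Both inclusions follow once we show that $(x,y)\in Y(C\lambda)$; for the second one, take $(x_k)$ constant.

Choose $\lambda$-correspondences $S_k\subset L_{x_k}\times L_{y_k}$ containing $(x_k,y_k)$. If $(a_k,a'_k)\in S_k$, then $(a_k)$ follows $(x_k)$ if and only if $(a'_k)$ follows $(y_k)$. Let $S$ be the set of limits $(a,a')$ of the sequences $(a_k,a'_k)\in S_k$ with these equivalent properties. Then $(x,y)\in S$, and $S\subset L_x\times L_y$ by Proposition~\ref{p: Reeb}-(ii). The same result shows that any $a\in L_x$ is the limit of some $(a_k)$ following $(x_k)$. Choosing $a'_k$ with $(a_k,a'_k)\in S_k$, we get $(a,\lim a'_k)\in S$. So $S$ projects onto $L_x$, and likewise onto $L_y$.

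If $(a,a'),(b,b')\in S$ are the limits of such sequences $(a_k,a'_k)$ and $(b_k,b'_k)$, then Proposition~\ref{p: Reeb}-(i),(iii) gives
\[
d(a',b')\le C\,d(a'_k,b'_k)\le C\lambda\,d(a_k,b_k)\le C\lambda\,d(a,b)
\]
for almost all $k$. By symmetry, $S$ is a $C\lambda$-correspondence.
\end{proof}

\begin{cor}\label{c: open}
If $E_x$ is not meager, then $V\cap X_0\subset Y_x(\lambda)$ for some $\lambda$ and some nonempty open set $V\subset X$.
\end{cor}

\begin{proof}
By~\eqref{E}, some $\ol{Y_x(\mu)}$ has nonempty interior $V$. By Lemma~\ref{l: closure}, we can take $\lambda=C\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: Borel}]
By~\eqref{E} and Lemma~\ref{l: closure}, $E$ agrees on $X_0\times X_0$ with the $F_\sigma$ set $\bigcup_{\lambda=1}^\infty\ol{Y(\lambda)}$, and $E_x$ agrees on $X_0$ with the $F_\sigma$ set $\bigcup_{\lambda=1}^\infty\ol{Y_x(\lambda)}$. The Baire property follows because $X_0$ and $X_0\times X_0$ are residual (Lemma~\ref{l: residual}).
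\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: dichotomy}]
Suppose that some $E_x$ is not meager, and take $V$ and $\lambda$ as in Corollary~\ref{c: open}. Every leaf in $\Xd$ meets $V$, and therefore it meets $Y_x(\lambda)$. By~\eqref{uniform}, there is a $(\lambda^4,\lambda^2)$-coarse quasi-isometry between any two of these leaves. This is alternative~(i).

If instead all classes are meager, then countably many of them cannot cover the residual set $\Xd$, by Baire's theorem. So there are uncountably many coarse quasi-isometry types in $\Xd$, and~(i) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: symmetry}]
(i) Let $L_x$ be dense and coarsely quasi-symmetric. By Lemma~\ref{l: correspondences}-(ii), $L_x\subset Y_x(\lambda)$ for some $\lambda$. Hence $X_0\subset Y_x(C\lambda)$ by Lemma~\ref{l: closure}, and~\eqref{uniform} applies.

(ii) Now $X_0=\Xd$ lies in a single class $E_x$, which is therefore not meager. Take $V$ and $\lambda$ as in Corollary~\ref{c: open}. The increasing open sets $\Pen(V,n)$ cover $X$ by minimality, so $X=\Pen(V,K)$ for some $K$. Given $y\in X_0$, take $u\in V$ with $d(y,u)\le K$. Then $u\in V\cap X_0$, so $(x,u)$ belongs to a $\lambda$-correspondence $S$ between $L_x$ and $L_y$, and $(x,y)\in\Pen(S,K)$. Thus $X_0\subset Y_x(5K\lambda)$ by Lemma~\ref{l: correspondences}-(i). The result follows by applying~\eqref{uniform} to pairs of points in the same leaf of $X_0$.
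\end{proof}

\end{document}
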